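\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\oB}{\overline B}

\title{Unbounded Metric Spaces Embeddable into the Gromov--Hausdorff Space, with Optimal Diameter and Distortion}
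\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study embeddings into the space $(\M,\dGH)$ of compact metric spaces. Fukano showed that a compact metric space of diameter $D$ embeds isometrically into $\M$ by Cantor spaces of diameter at most $76D$, and he later determined the bounded spaces that embed. We replace $76D$ by $2D+\varepsilon$ and show that $2D$ itself is impossible for a circle. We also go beyond bounded spaces. Let $|x|$ be the distance from a base point, and suppose that $\max\{|x|,|y|\}-d(x,y)$ tends to infinity as $|x|,|y|\to\infty$. Then the space embeds isometrically if and only if it is separable and each ball of radius $t$ has Kuratowski measure of noncompactness at most $t$. The hypothesis is sharp: the orthant $[0,\infty)^n$ with the maximum norm embeds exactly when $n\le2$. Finally, we give a formula for the infimum of the distortions with which an arbitrary separable metric space embeds into $\M$. It is always at most $2$, and it need not be attained.
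\end{abstract}

\section{Introduction}

The Gromov--Hausdorff space $(\M,\dGH)$ has as its points the nonempty compact metric spaces, taken up to isometry. Iliadis--Ivanov--Tuzhilin \cite{IIT} embedded all finite metric spaces isometrically into $\M$ and raised the same question for compact ones. Fukano \cite[Theorem~1.1]{Fukano} answered it: a compact space of diameter $D>0$ can be realized by a family of metrics on one Cantor space, each of diameter at most $76D$. He then asked which metric spaces embed isometrically into $\M$ \cite[Problem~1.3]{Fukano}.

In a second paper \cite[Theorem~1.1]{FukanoBounded}, Fukano solved this problem for bounded spaces. Write $\alpha(A)$ for the Kuratowski measure of noncompactness of $A$, that is, the infimum of all $s$ such that finitely many sets of diameter at most $s$ cover $A$. For a metric space $(X,d)$ with closed balls $\oB(p,t)$, put
\[
 \kappa(X):=\sup_{p\in X,\ t>0}\frac{\alpha(\oB(p,t))}{t}.
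\]
His theorem says that a bounded space embeds if and only if it is separable and $\kappa(X)\le1$. The spaces built in its proof have diameter at most $16\diam X$. The unbounded case is posed there as an open problem. In that case, Borzov--Ivanov--Tuzhilin \cite[Corollary~9]{BIT} showed that $\RR$ does not embed, while Byakuno \cite{Byakuno} embedded a cone of nonnegative nonincreasing sequences with the supremum metric.

To describe $X$ at infinity, fix $o\in X$, write $|x|:=d(o,x)$, and set
\[
 \gamma(X):=\limsup_{t\to\infty}\frac{\diam\oB(o,t)}{t},
 \qquad
 \delta(X):=\lim_{t\to\infty}\ \inf_{|x|\ge|y|\ge t}\bigl(|x|-d(x,y)\bigr)\in[-\infty,+\infty].
\]
A change of base point leaves $\gamma(X)$ unchanged and alters $\delta(X)$ by a finite amount. Bounded spaces have $\gamma=0$ and $\delta=+\infty$. We say that $\Phi:X\to\M$ \emph{has distortion $L$}, where $L\ge1$, if
\[
 d(x,y)/L\le\dGH(\Phi(x),\Phi(y))\le d(x,y)\qquad(x,y\in X).
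\]
This normalization is harmless because $\M$ admits dilations. Let $c_\M(X)$ be the infimum of all $L$ for which such a map exists.

\begin{theorem}[Main theorem]\label{thm:main}
Let $(X,d)$ be a metric space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta(X)=+\infty$, then $X$ embeds isometrically into $\M$ if and only if $X$ is separable and $\kappa(X)\le1$. If $\delta(X)=-\infty$, then $X$ does not embed isometrically.
\item If $X$ is separable, then
\[
 c_\M(X)=\max\{1,\kappa(X),\gamma(X)\}\le2.
\]
\item Suppose that $X$ is separable, $\kappa(X)\le1$ and $D:=\diam X<\infty$, as is the case when $X$ is compact. For every $\varepsilon>0$, a Cantor space $\Omega$ carries compatible metrics $(\rho_x)_{x\in X}$ with
\[
 \diam_{\rho_x}(\Omega)=2D+\varepsilon,
 \qquad
 \dGH\bigl((\Omega,\rho_x),(\Omega,\rho_y)\bigr)=d(x,y).
\]
\end{enumerate}
\end{theorem}

Part (ii) needs no assumption at infinity. It contains an analogue for $\M$ of Aharoni's theorem on $c_0$ \cite{Aharoni}, for which Kalton--Lancien \cite{KL} found the best constant $2$. The positive assertions in all three parts come from the following realization theorem, in which the diameters are prescribed.

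\begin{theorem}\label{thm:real}
Let $X$ be a separable metric space and $L\ge\max\{1,\kappa(X)\}$. Let $r:X\to\RR$ be $1$-Lipschitz with $\inf r>0$, and let $\varphi:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. Then a Cantor space $\Omega$ carries compatible metrics $(\rho_x)_{x\in X}$ such that $\diam_{\rho_x}(\Omega)=2r(x)$ and, for all $x,y\in X$,
\begin{equation}\label{eq:real}
 \min\Bigl\{\frac{d(x,y)}L,\ r(x)-\varphi(r(y))\Bigr\}
 \le\dGH\bigl((\Omega,\rho_x),(\Omega,\rho_y)\bigr)
 \le\frac12\sup|\rho_x-\rho_y|\le d(x,y).
\end{equation}
\end{theorem}

Each part of Theorem~\ref{thm:main} fails at its endpoint.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item With the maximum norm, $[0,\infty)^n$ embeds isometrically into $\M$ if and only if $n\le2$. If $n\ge3$ and $\varphi$ is a nondecreasing function with $0\le\varphi(t)\le t$, then
\[
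 W_\varphi:=\bigl\{x\in[0,\infty)^n\mid \min_ix_i\ge\varphi(\max_ix_i)\bigr\}
\]
embeds isometrically if and only if $\varphi$ is unbounded.
\item The space $\RR^3$ with the $\ell^1$-norm has no embedding of distortion $2$ into $\M$.
\item A circle of diameter $D$ has no isometric embedding into $\M$ whose values all have diameter at most $2D$.
\end{enumerate}
\end{theorem}

The orthants all have $\kappa=\delta=0$ and $c_\M=1$. Thus our invariants cannot decide isometric embeddability when $\delta(X)$ is finite. This is the only case of Fukano's problem that we leave open. Byakuno's cone belongs to it.

\begin{problem}
Among the separable spaces with $\kappa(X)\le1$ and $\delta(X)$ finite, determine those that embed isometrically into $\M$.
\end{problem}

We share with \cite{Fukano,FukanoBounded} the use of a tree of coverings and of layers whose mutual distances record Lipschitz functions. The necessity of $\kappa\le1$ is due to \cite{FukanoBounded}. That paper also uses partitions like those of Lemma~\ref{lem:partition}, and distinguishes their members by cycles whose lengths are products of primes, a device known in the theory of graph homomorphisms \cite{FHL}. In both of Fukano's constructions the layers are kept apart by a large additive constant. There is no room for such a constant in Theorem~\ref{thm:real}, and we replace it by a topological obstruction on a cylinder over an expander.

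Section~2 contains the necessary conditions and the graphs that we use. Section~3 constructs a single block and proves its rigidity. In Section~4 we glue a sequence of blocks and deduce Theorems~\ref{thm:real} and~\ref{thm:main}. Section~5 proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}

Metric spaces are nonempty, and $\med$ denotes the median of three numbers. A \emph{correspondence} between $Y$ and $Z$ is a set $R\subseteq Y\times Z$ that projects onto both factors. Its distortion $\dis R$ is the supremum of $|d_Y(y,y')-d_Z(z,z')|$ over $(y,z),(y',z')\in R$. For compact $Y,Z$ we have $2\dGH(Y,Z)=\inf_R\dis R$ \cite[Theorem~7.3.25]{BBI}, and hence
\begin{equation}\label{eq:diam}
 |\diam Y-\diam Z|\le2\dGH(Y,Z)\le\max\{\diam Y,\diam Z\}.
\end{equation}
The space $\M$ is separable. If $\mathcal K\subseteq\M$ is compact and $s>0$, there is an $N$ such that every member of $\mathcal K$ is a union of $N$ closed sets of diameter at most $s$.

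\begin{proposition}\label{prop:necessary}
If $\Phi:X\to\M$ has distortion $L$, then $X$ is separable, $\kappa(X)\le L$, and
\[
 d(x,y)/L\le\max\{|x|,|y|\}+\tfrac12\diam\Phi(o)\qquad(x,y\in X).
\]
\end{proposition}

\begin{proof}
Separability is inherited from $\M$, and the last inequality follows from \eqref{eq:diam}. Since $\Phi$ maps $\oB(p,t)$ into $\oB(\Phi(p),t)$, it remains to show that $\kappa(\M)\le1$. We recall the argument of \cite{FukanoBounded}.

Let $P\in\M$ and $t,\eta>0$, and cover $P$ by $n$ nonempty sets of diameter at most $\eta$. Every $Y\in\oB(P,t)$ is then a union of nonempty sets $Y_1,\dots,Y_n$ of diameter at most $2t+2\eta$. Give $y\in Y$ the code $(\lfloor d(y,Y_j)/\eta\rfloor)_{j\le n}$. By \eqref{eq:diam}, only finitely many codes are possible. If $Y$ and $Y'$ have the same set of codes, relate their points with equal codes. For related pairs $(y,y')$ and $(z,z')$ with $z\in Y_j$, we have $d(z',Y_j')<\eta$, so
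\[
 d(y,z)\le d(y,Y_j)+2t+2\eta\le d(y',Y_j')+2t+3\eta\le d(y',z')+2t+4\eta.
\]
By symmetry $\dGH(Y,Y')\le t+2\eta$. Hence $\alpha(\oB(P,t))\le t$.
\end{proof}

Let $\Gamma=(V,E)$ be a finite connected simple graph with path metric $d_\Gamma$. After orienting the edges, each walk determines a $1$-chain in $\ZZ^E$. For $a,a'\in V$, choose the chain $[a,a']$ of a shortest path from $a$ to $a'$, in such a way that $[a',a]=-[a,a']$. A nonzero chain with zero boundary has $\ell^1$-norm at least the girth. Therefore
\begin{equation}\label{eq:triangle}
 [a,a']+[a',a'']=[a,a'']
\end{equation}
whenever the three distances between $a,a',a''$ add up to less than the girth. Call a map $h:V\to V$ \emph{null} if $\sum_{i<m}[h(a_i),h(a_{i+1})]=0$ for every simple cycle $a_0,\dots,a_m=a_0$ of $\Gamma$.

\begin{theorem}[Lubotzky--Phillips--Sarnak \cite{LPS}]\label{thm:LPS}
Let $p,q$ be primes congruent to $1$ modulo $4$ with $q>p^8$. There is a connected $(p+1)$-regular graph with $q(q^2-1)$ or $q(q^2-1)/2$ vertices and girth at least $2\log_pq$, all of whose adjacency eigenvalues other than $\pm(p+1)$ have absolute value at most $2\sqrt p$.
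\end{theorem}

\begin{lemma}\label{lem:graph}
Let $\ell\ge1$ and $g\ge20\ell^3$ be integers. For arbitrarily large $k$ there is a connected $k$-regular graph $\Gamma=(V,E)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The girth is at least $g$, the diameter is at most $7g$, and $|V|\ge k^g$.
\item If $h:V\to V$ is $\ell$-Lipschitz and null, then at most $|V|/(20g\ell)$ vertices lie within distance $5\ell^2$ of $h(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a large prime $p\equiv1\pmod4$. By the prime number theorem for progressions, there is a prime $q\equiv1\pmod4$ in $[p^g,2p^g]$. The graph of Theorem~\ref{thm:LPS} has degree $k=p+1$, girth at least $g$, and $n$ vertices, where $k^g\le n\le8k^{3g}$.

Let $M$ be the adjacency matrix divided by $k$. If $A,Z\subseteq V$ are at distance greater than $j+1$, then
\[
 0=\langle(M^j+M^{j+1})1_A,1_Z\rangle\ge\frac{2|A||Z|}n-2\Bigl(\frac2{\sqrt k}\Bigr)^j\sqrt{|A||Z|},
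\]
since the eigenvalue $-1$ contributes nothing. Thus
\begin{equation}\label{eq:far}
 |A||Z|\le(4/k)^jn^2.
\end{equation}
For singletons and $j=6g+1$ this is impossible when $k$ is large. This proves (a).

Let $h$ be as in (b). Since $h$ is null, there is $\tilde h:V\to\ZZ^E$ with $\tilde h(a')-\tilde h(a)=[h(a),h(a')]$ for adjacent $a,a'$. For arbitrary $a,a'$, the chain $\tilde h(a')-\tilde h(a)$ has boundary $h(a')-h(a)$, so its $\ell^1$-norm is at least $d_\Gamma(h(a),h(a'))$. We now use the usual Poincar\'e inequality for expanders (see \cite{LLR}). The second eigenvalue of $\Gamma$ is at most $k/2$, so at least $k|A||V\setminus A|/(2n)$ edges leave any set $A$. Summing over the sublevel sets of all coordinates of $\tilde h$ gives
\[
 \sum_{(a,a')\in V^2}d_\Gamma(h(a),h(a'))
 \le\frac{4n}k\sum_{aa'\in E}\|\tilde h(a)-\tilde h(a')\|_1\le2n^2\ell.
\]
Hence $h$ maps some set $A$ with $|A|\ge n/2$ into a ball of radius $4\ell$. Put $j=5\ell^2+2$, and let $Z$ consist of the vertices at distance greater than $j+1$ from $A$. Then $h(V\setminus Z)$ lies in a ball of radius $(j+5)\ell$, and $|Z|\le2(4/k)^jn$ by \eqref{eq:far}. A ball of radius $s$ has at most $k^{s+1}$ vertices. So the set in (b) has at most
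\[
 k^{(j+5)\ell+5\ell^2+1}+|Z|\,k^{5\ell^2+1}\le k^{18\ell^3}+2\cdot4^jn/k
\]
vertices. This is at most $n/(20g\ell)$ for large $k$.
\end{proof}

\section{Construction of the realization I}

Throughout this section, $X$ is separable, $L\ge\max\{1,\kappa(X)\}$, and $r:X\to[0,\infty)$ is $1$-Lipschitz. We also fix integers $\ell\ge1$, $g\ge20\ell^3$ and $N\ge30g\ell$, and a graph $\Gamma=(V,E)$ as in Lemma~\ref{lem:graph}. From these data we build a \emph{block}. Informally, it is the cylinder $\Gamma\times[-N,N]$, cut at height $0$, whose two halves face each other along covering spaces of $\Gamma$.

For $x\in X$, define a $1$-Lipschitz function on $X$ by
\[
 f_x(z):=\med\bigl(r(z)/\ell,\ r(x)-d(x,z)/L,\ r(z)\bigr).
\]
Then $r/\ell\le f_x\le r$, and
\begin{equation}\label{eq:fx}
 f_x(x)=r(x),\qquad f_x(y)\le\max\{r(y)/\ell,\ r(x)-d(x,y)/L\}.
\end{equation}

\begin{lemma}\label{lem:partition}
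For $p\in X$ and $\eta>0$, there is a finite partition of $X$ such that, whenever $x,x'$ lie in the same part,
\[
 |f_x(z)-f_{x'}(z)|\le d(p,z)+\eta\qquad(z\in X).
\]
\end{lemma}

\begin{proof}
If $d(p,z)\ge\ell r(p)$, then for all $x,x'$ the left side is at most $(1-1/\ell)(r(p)+d(p,z))\le d(p,z)$. It remains to treat $z\in\oB(p,\ell r(p))$.

Put $\zeta=\eta/3$, cut this ball into annuli of width $\zeta$, and apply $\kappa(X)\le L$ to each annulus. We obtain a finite cover of the ball by nonempty sets $A$ with $\diam A\le L(d(p,z)+2\zeta)$ for every $z\in A$. Let
\[
 \tilde f_x:=\med\bigl(0,\ r(x)-d(x,\cdot)/L,\ (\ell+1)r(p)\bigr).
\]
On the ball we have $f_x=\med(r/\ell,\tilde f_x,r)$. Partition $X$ according to the integers $\lfloor\inf_A\tilde f_x/\zeta\rfloor$, which have finitely many possible values. Each $\tilde f_x$ is $1/L$-Lipschitz. So for $x,x'$ in one part and $z\in A$, we get $|\tilde f_x(z)-\tilde f_{x'}(z)|\le\zeta+\diam A/L\le d(p,z)+\eta$. The same bound follows for $f_x$ and $f_{x'}$.
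\end{proof}

Choose a sequence $(z_n)_{n\ge1}$ all of whose tails are dense in $X$, and put
\[
 e_0:=r,\qquad e_n(z):=\min\{e_{n-1}(z),\ d(z_n,z)+1/n\}.
\]
These $1$-Lipschitz functions decrease to $0$ pointwise. By Lemma~\ref{lem:partition}, there are finite partitions $T_0=\{X\},T_1,T_2,\dots$ of $X$, each refining the preceding one, such that
\begin{equation}\label{eq:osc}
 |f_x-f_{x'}|\le e_n\qquad(x,x'\in\tau\in T_n).
\end{equation}
We call the members of the $T_n$ \emph{nodes}, and regard nodes of different levels as distinct. For a node $\tau$, put $U_\tau:=\sup_{x\in\tau}f_x$. A \emph{branch} is a decreasing sequence $\beta=(\beta_n)_{n\ge0}$ with $\beta_n\in T_n$. The branches form a compact metrizable space $\partial T$.

\begin{definition}\label{def:fibre}
Assign distinct primes $\pi_\tau>\ell|V|$ to the nodes, and form the compact metrizable space
\[
 S:=\partial T\times\prod_\tau(\ZZ/\pi_\tau\ZZ)^E.
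\]
The group $\ZZ^E$ acts on $S$ by translating every factor of the product. We write this action additively. For $s=(\beta,c)$ and $s'=(\beta',c')$, let $s\equiv_ns'$ mean that $\beta_j=\beta'_j$ and $c_{\beta_j}=c'_{\beta_j}$ for $1\le j\le n$. For $z\in X$, put
\[
 F_z(s,s'):=\inf_{n:\,s\equiv_ns'}U_{\beta_n}(z),\qquad
 H_z(s,s'):=\inf_{n:\,s\equiv_ns'}\min\{U_{\beta_n}(z),e_n(z)\}.
\]
The value $n=0$ is always allowed. On $S\times\{\pm1\}$, let $\mu_z((s,\nu),(s',\nu'))$ be $H_z(s,s')$ if $\nu=\nu'$, and $F_z(s,s')$ otherwise.
\end{definition}

\begin{lemma}\label{lem:fibre}
Each $\mu_z$ is a continuous pseudometric, invariant under $\ZZ^E$. Its value at a given pair is a $1$-Lipschitz function of $z$.
\end{lemma}

\begin{proof}
The relations $\equiv_n$ are nested, invariant equivalence relations with open classes. Hence $F_z$ and $H_z$ are invariant and symmetric, and both satisfy the strong triangle inequality. Also $H_z(s,s)=0$ and $H_z\le F_z$. The only triangle inequality left to check is
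\[
 F_z(s,s'')\le H_z(s,s')+F_z(s',s'').
\]
Let $s\equiv_ns'\equiv_ms''$, and let $\beta$ be the branch of $s'$. If $m\le n$, then $F_z(s,s'')\le U_{\beta_m}(z)$. If $m>n$, then \eqref{eq:osc} gives
\[
 F_z(s,s'')\le U_{\beta_n}(z)\le\min\{U_{\beta_n}(z),e_n(z)\}+U_{\beta_m}(z).
\]
Taking infima proves the inequality. Continuity follows from $e_n(z)\to0$. The last assertion holds because all $U_\tau$ and $e_n$ are $1$-Lipschitz.
\end{proof}

\begin{definition}\label{def:block}
Let $|\Gamma|$ be the metric graph of $\Gamma$, with edges of length $1$. The \emph{block} is the compact metrizable space
\[
 Y:=\bigl\{(s,u,a,t,\nu)\in S\times|\Gamma|\times V\times[-N,N]\times\{\pm1\}\mid d_\Gamma(u,a)\le\tfrac12,\ \nu t\ge0\bigr\}.
\]
We call $t$ the \emph{height} and $\nu$ the \emph{sign} of a point. For $\omega=(s,u,a,t,\nu)$, $\omega'=(s',u',a',t',\nu')$ and $v\in V$, put
\begin{align*}
 d_0(\omega,\omega')&:=\max\{d_\Gamma(u,u'),|t-t'|\},\\
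 \chi_v(\omega)&:=\med\bigl(0,\ 3-\max\{d_\Gamma(v,u),|t|\}/\ell,\ 1\bigr),\\
 \mu_{v,z}(\omega,\omega')&:=\mu_z\bigl((s-[v,a],\nu),(s'-[v,a'],\nu')\bigr).
\end{align*}
With the abbreviations $w=r(z)\chi_v(\omega)$ and $w'=r(z)\chi_v(\omega')$, define
\begin{align*}
 D_{v,z}(\omega,\omega')&:=\max\bigl\{|w-w'|,\ \min\{\mu_{v,z}(\omega,\omega'),\max\{w,w'\}\}\bigr\},\\
 \sigma_z(\omega,\omega')&:=\max\Bigl\{r(z)\min\{1,d_0(\omega,\omega')/\ell\},\ \max_{v\in V}D_{v,z}(\omega,\omega')\Bigr\}.
\end{align*}
Let $\Lambda:=V\times\{-N,\dots,N\}$. For $(a,t)\in\Lambda$, we write $(s,a,t)$ for the point $(s,a,a,t,\nu)$, where $\nu=1$ if $t>0$ and $\nu=-1$ otherwise. Fix $s_*\in S$. The \emph{core} of $Y$ is the finite set of points $(s_*,a,t)$ with $(a,t)\in\Lambda$ and $|t|\ge3\ell$.
\end{definition}

\begin{lemma}\label{lem:block}
Each $\sigma_z$ is a continuous pseudometric on $Y$ of diameter $r(z)$, and $|\sigma_x-\sigma_y|\le d(x,y)$. Moreover, with $\omega,\omega'$ written as above, the following hold.
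\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma_z(\omega,\omega')<r(z)$, then $d_\Gamma(a,a')\le\ell$ and $|t-t'|\le\ell$. If in addition $\nu\ne\nu'$, then $F_z(s+[a,a'],s')<r(z)$.
\item If $d_0(\omega,\omega')\le1$, then
\[
 \sigma_z(\omega,\omega')\le\max\bigl\{r(z)d_0(\omega,\omega')/\ell,\ \mu_z\bigl((s+[a,a'],\nu),(s',\nu')\bigr)\bigr\}.
\]
The second entry can be omitted when $|t|,|t'|\ge3\ell$.
\item Let $m\ge1$ be an integer, and consider steps of $\sigma_z$-length at most $r(z)/(m\ell)$. Every point is joined to a core point of the same sign in at most $4\ell m$ steps. Any two points of the same sign are joined in at most $2Nm$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
To see that $D=D_{v,z}$ satisfies the triangle inequality, take three points, numbered $1,2,3$. Clearly $|w_1-w_3|\le D_{12}+D_{23}$. If $D_{12}$ and $D_{23}$ both dominate the corresponding values of $\mu_{v,z}$, then their sum dominates its value at the pair $1,3$. Otherwise we may assume $D_{12}\ge\max\{w_1,w_2\}$, and then
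\[
 D_{12}+D_{23}\ge\max\{w_1,w_2\}+|w_2-w_3|\ge\max\{w_1,w_3\}.
\]
Thus $\sigma_z$ is a pseudometric. Its continuity, its diameter and its Lipschitz dependence on $z$ are immediate from the formula and Lemma~\ref{lem:fibre}.

(a) The hypothesis gives $d_0(\omega,\omega')<\ell$. So $|t-t'|<\ell$ and the integer $d_\Gamma(a,a')$ is less than $\ell+1$. If the signs differ, then $|t|,|t'|<\ell$, and hence $\chi_a(\omega)=\chi_a(\omega')=1$. Therefore $D_{a,z}(\omega,\omega')=\min\{F_z(s+[a,a'],s'),r(z)\}$.

(b) Each $\chi_v$ is $1/\ell$-Lipschitz for $d_0$. If $\chi_v$ vanishes at both points, as it does when $|t|,|t'|\ge3\ell$, then $D_{v,z}(\omega,\omega')=0$. Otherwise the distances between $v,a,a'$ add up to at most $6\ell+3<g$. By \eqref{eq:triangle} and invariance, $\mu_{v,z}(\omega,\omega')$ then equals the second entry.

(c) By (b), we may change the height by $1/m$ in one step, keeping all other coordinates. Where $|t|\ge3\ell$, we may also move $u$ by $1/m$ and change $s$ freely. So the core is reached in at most $(3\ell+1)m$ steps. Two core points of the same sign are joined in at most $(N+7g)m$ steps, and $8\ell+N+7g\le2N$.
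\end{proof}

Write $a(\xi)$ and $t(\xi)$ for the vertex coordinate and the height of $\xi\in Y$. We say that $\xi$ \emph{reaches} $(a,t)\in\Lambda$ if $d_\Gamma(a,a(\xi))\le\ell$ and $|t-t(\xi)|\le\ell$.

\begin{proposition}\label{prop:rigid}
Let $x,y\in X$ and $\lambda>f_x(y)$. Suppose that a map $\psi:Y\to Y$ satisfies
\begin{equation}\label{eq:psi}
 \sigma_y(\omega,\omega')\le\lambda\quad\Longrightarrow\quad\sigma_x(\psi\omega,\psi\omega')<r(x).
\end{equation}
Then the points of $\psi(Y)$ reach at most $\frac34|\Lambda|$ elements of $\Lambda$.
\end{proposition}

\begin{proof}
Call $\omega,\omega'$ \emph{close} if $\sigma_y(\omega,\omega')\le\lambda$. By Lemma~\ref{lem:block}(a), the images of close points differ by at most $\ell$ in vertex coordinate and in height. Since $\lambda>r(y)/\ell$, Lemma~\ref{lem:block}(c) with $m=1$ shows that
\begin{equation}\label{eq:near}
 \text{every reached element is within $5\ell^2$, in both coordinates, of the image of a core point.}
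\end{equation}
For an integer $t$ with $3\ell\le|t|\le N$, call $\{(s,a,t)\mid s\in S,\ a\in V\}$ the \emph{slice} at $t$. By Lemma~\ref{lem:block}(b), two points of a slice with equal or adjacent vertices are close. Hence the height varies by at most $7g\ell$ on the image of a slice, and the map
\[
 h_t:V\to V,\qquad h_t(a):=a(\psi(s_*,a,t)),
\]
is $\ell$-Lipschitz.

If the images of all core points have height at most $7g\ell$, then by \eqref{eq:near} no height above $8g\ell$ is reached. Since $N\ge30g\ell$, this proves the assertion. The same applies if all these heights are at least $-7g\ell$. We may therefore assume that $\psi$ maps some slice $t_+$ to points of sign $+1$ and some slice $t_-$ to points of sign $-1$.

We claim that every $h_t$ is null. Granting this, \eqref{eq:near} and Lemma~\ref{lem:graph}(b) show that each slice accounts for at most $|V|/(20g\ell)$ vertices and at most $7g\ell+10\ell^2+1\le10g\ell$ heights. There are fewer than $2N+1$ slices, so at most $|\Lambda|/2$ elements are reached.

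To prove the claim, fix a simple cycle $a_0,\dots,a_m=a_0$ of $\Gamma$, extended periodically, and put
\[
 J_t:=\sum_{i<m}[h_t(a_i),h_t(a_{i+1})].
\]
Let $\theta$ be the branch whose nodes contain $x$. By \eqref{eq:osc}, there is an $n$ with $U_{\theta_n}(y)\le\lambda$. Put $P:=\pi_{\theta_1}\cdots\pi_{\theta_n}$, $s_0:=(\theta,0)$ and $s_{i+1}:=s_i+[a_i,a_{i+1}]$. Then $s_{Pm}\equiv_ns_0$. Consider the cylindrical grid $(\ZZ/Pm\ZZ)\times\{-N,\dots,N\}$, and triangulate it by adding one diagonal to each square. Label its vertex $(i,t)$, where $0\le i<Pm$, by the point $(s_i,a_i,t)\in Y$. Adjacent vertices have close labels, because the value of $\mu_y$ in Lemma~\ref{lem:block}(b) is at most $U_{\theta_n}(y)$.

To an ordered pair of close points assign the chain $[a(\psi\omega),a(\psi\omega')]$. Since $3\ell<g$, these chains sum to zero around any three pairwise close points, by \eqref{eq:triangle}. So they define a $\ZZ^E$-valued cocycle on the triangulated cylinder. Let $J$ be its value on a horizontal circle. In a slice, the four points
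\[
 (s_i,a_i,t),\quad(s_{i+1},a_{i+1},t),\quad(s_*,a_i,t),\quad(s_*,a_{i+1},t)
\]
are pairwise close; here the index of $s$ is read modulo $Pm$. Summing over $i$ gives
\begin{equation}\label{eq:J}
 J=PJ_t\qquad\text{for every slice }t.
\end{equation}

Now color each vertex of the grid by the sign of the $\psi$-image of its label, and extend the coloring to a function that is affine on triangles. The circles at $t_+$ and $t_-$ have the constant values $+1$ and $-1$. Between them, the zero set is a finite disjoint union of simple closed curves that separates the two circles. One of these curves is therefore not contractible. Being simple, it is homotopic to a horizontal circle, once it is suitably oriented. It crosses a cyclic sequence of bichromatic edges, in which consecutive edges are sides of one triangle. The common vertices of consecutive edges, with immediate repetitions deleted, form a homotopic closed walk that uses only bichromatic edges.

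Let $\xi_0,\dots,\xi_q=\xi_0$ be the $\psi$-images of the labels along this walk. Write $(\beta^j,c^j)\in S$ for the first coordinate of $\xi_j$, and put $I_j:=[a(\xi_j),a(\xi_{j+1})]$. Then $\sum_{j<q}I_j=J$. By \eqref{eq:psi} and Lemma~\ref{lem:block}(a), for each $j$ there is a level $n'$ such that
\[
 (\beta^j,c^j)+I_j\equiv_{n'}(\beta^{j+1},c^{j+1}),\qquad U_{\beta^j_{n'}}(x)<r(x).
\]
Since $f_x(x)=r(x)$, we have $\beta^j_{n'}\ne\theta_{n'}$. Let $\tau$ be the first node of $\beta^j$ that is not on $\theta$. Its level lies between $1$ and $n'$. So $\tau$ is also the first node of $\beta^{j+1}$ not on $\theta$, and $c^{j+1}_\tau=c^j_\tau+I_j$ modulo $\pi_\tau$. Thus $\tau$ does not depend on $j$, and summing gives $J\in\pi_\tau\ZZ^E$. The prime $\pi_\tau$ does not divide $P$, so $J_t\in\pi_\tau\ZZ^E$ by \eqref{eq:J}. But $\|J_t\|_1\le\ell|V|<\pi_\tau$. Hence $J_t=0$, and the claim is proved.
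\end{proof}

\section{Construction of the realization II}

One block suffices when $r$ is bounded. In general we use a sequence of blocks, each responsible for one range of values of $r(y)$. A correspondence could then use the other blocks to cover the quarter of $\Lambda$ that is missed in Proposition~\ref{prop:rigid}. To prevent this, we alternate between very long blocks and very wide ones.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $\eta:=\min\{\varphi(0),\inf r\}>0$. Choose numbers $0=b_0=b_1<b_2<\cdots$ tending to infinity, and positive integers $\ell_1\le\ell_2\le\cdots$, such that
\[
 \varphi(b_i)\ge b_{i-1}+\eta,\qquad\ell_i\ge b_{i+1}/\eta\qquad(i\ge1).
\]
Put $r_i:=\max\{r-b_{i-1},0\}$, $g_i:=20\ell_{i+1}^3$ and $\mathcal I(i):=\{1,\dots,i+1\}\setminus\{i\}$.

For even $i$, let $N_i:=30g_i\ell_i$. Then, for odd $i$ in increasing order, choose an integer $N_i\ge30g_i\ell_i$ with
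\begin{equation}\label{eq:long}
 N_i\ge12\ell_i^2\sum_{j\in\mathcal I(i)}N_j.
\end{equation}
Next we choose graphs $\Gamma_i=(V_i,E_i)$ from Lemma~\ref{lem:graph}, with parameters $\ell_i$ and $g_i$. Write $k_i$ for the degree and $\Lambda_i:=V_i\times\{-N_i,\dots,N_i\}$. For odd $i$ the choice is arbitrary. Then, for even $i$ in increasing order, we require
\begin{equation}\label{eq:wide}
 k_i>4\sum_{j\in\mathcal I(i)}|\Lambda_j|.
\end{equation}
Let $Y_i$ be the block built from $r_i,\ell_i,g_i,N_i,\Gamma_i$, with pseudometrics $\sigma_{i,z}$ and functions $f_{i,x}$.

Let $\overline Y$ be the one-point compactification of the disjoint union of the $Y_i$. Choose points $*_i\in Y_i$, and let $\pr_i:\overline Y\to Y_i$ be the identity on $Y_i$ and equal to $*_i$ elsewhere. Define
\[
 \overline\sigma_z(\omega,\omega'):=\max_{i\ge1}\sigma_{i,z}(\pr_i\omega,\pr_i\omega').
\]
For fixed $z$, only finitely many $r_i(z)$ are nonzero. So $\overline\sigma_z$ is a continuous pseudometric of diameter $r(z)$, and it restricts to $\sigma_{i,z}$ on $Y_i$. As $\overline Y$ is compact and metrizable, there is a continuous surjection $q$ from a Cantor space $\Omega$ onto $\overline Y$ \cite[Theorem~4.18]{Kechris}. Fix a compatible metric $\rho$ on $\Omega$ of diameter at most $\eta$, and set
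\[
 \rho_z(\omega,\omega'):=2\max\{\overline\sigma_z(q\omega,q\omega'),\ \rho(\omega,\omega')\}.
\]
This is a compatible metric of diameter $2r(z)$, and $|\rho_x-\rho_y|\le2d(x,y)$. The identity correspondence now gives the upper bounds in \eqref{eq:real}.

For the lower bound, suppose that some correspondence between $(\Omega,\rho_x)$ and $(\Omega,\rho_y)$ has distortion $2\Delta$, where
\[
 \Delta<\min\{d(x,y)/L,\ r(x)-\varphi(r(y))\}.
\]
Choose $i\ge1$ with $b_i\le r(y)<b_{i+1}$. Then $r(y)/\ell_i\le\eta$ and $r_i(x)-\Delta>\varphi(b_i)-b_{i-1}\ge\eta$. By \eqref{eq:fx}, we can choose $\lambda$ with
\[
 \max\{\eta,f_{i,x}(y)\}<\lambda<r_i(x)-\Delta.
\]
Applying $q\times q$ to the given correspondence yields a correspondence $R\subseteq\overline Y\times\overline Y$ such that, for $(\xi,\omega),(\xi',\omega')\in R$,
\begin{equation}\label{eq:R}
 \overline\sigma_y(\omega,\omega')\le\lambda\quad\Longrightarrow\quad
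 \sigma_{i,x}(\pr_i\xi,\pr_i\xi')\le\lambda+\Delta<r_i(x).
\end{equation}
For each $\omega\in\overline Y$, choose $\xi$ with $(\xi,\omega)\in R$, and put $\psi(\omega):=\pr_i\xi\in Y_i$.

Every element of $\Lambda_i$ is reached by a point of $\psi(Y_1\cup\dots\cup Y_{i+1})$. Indeed, take $\xi\in Y_i$ lying over that element, and take $\omega$ with $(\xi,\omega)\in R$. Since $r_j(y)=0$ for $j\ge i+2$, the point $\omega$ is at $\overline\sigma_y$-distance $0$ from some $\omega'\in Y_1\cup\dots\cup Y_{i+1}$. By \eqref{eq:R} and Lemma~\ref{lem:block}(a), $\psi(\omega')$ reaches the element.

By Proposition~\ref{prop:rigid}, $\psi(Y_i)$ reaches at most $\frac34|\Lambda_i|$ elements. We obtain a contradiction by showing that the sets $\psi(Y_j)$, $j\in\mathcal I(i)$, together reach fewer than $\frac14|\Lambda_i|$. Apply Lemma~\ref{lem:block}(c) to $Y_j$ with $z=y$ and $m=\ell_i$. Each step has length at most $r(y)/\ell_i<\lambda$. So it changes the vertex coordinate and the height of the $\psi$-image by at most $\ell_i$.

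Suppose that $i$ is odd. On the points of $Y_j$ of a given sign, the height of the image varies by at most $2N_j\ell_i^2$. Hence $\psi(Y_j)$ reaches at most $2(2N_j\ell_i^2+2\ell_i+1)\le6N_j\ell_i^2$ heights. By \eqref{eq:long}, at most $N_i/2$ of the $2N_i+1$ heights are reached in total.

Suppose that $i$ is even. The core of $Y_j$ has at most $|\Lambda_j|$ points. Hence the vertices reached by $\psi(Y_j)$ lie in at most $|\Lambda_j|$ balls of $\Gamma_i$ of radius $4\ell_j\ell_i^2+\ell_i\le5\ell_{i+1}^3$. Each ball has at most $k_i^{g_i-1}\le|V_i|/k_i$ vertices. By \eqref{eq:wide}, fewer than $|V_i|/4$ vertices are reached in total.

Both cases give the desired contradiction, and \eqref{eq:real} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessary} gives the necessity assertions in (i) and the inequality $c_\M(X)\ge\max\{1,\kappa(X),\gamma(X)\}$. Both $\kappa$ and $\gamma$ are at most $2$, because a ball of radius $t$ has diameter at most $2t$.

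Let $X$ be separable and $L\ge\max\{1,\kappa(X)\}$. Suppose that the nondecreasing function
\[
 \varphi_0(t):=\inf_{|x|\ge|y|\ge t}\bigl(|x|-d(x,y)/L\bigr)\qquad(t\in\RR)
\]
tends to $+\infty$, the value $+\infty$ being allowed. We show that $X$ has an embedding of distortion $L$. Since $|x|-d(x,y)/L\ge-|y|$ for all $x,y$, the function $\varphi_0$ is bounded below. Choose $C\ge1$ with $\varphi_0+C\ge1$, and apply Theorem~\ref{thm:real} with
\[
 r(x):=|x|+C,\qquad\varphi(t):=\min\{t+1,\ C+\varphi_0(t-C)\}.
\]
For $|x|\ge|y|$ we have $r(x)-\varphi(r(y))\ge|x|-\varphi_0(|y|)\ge d(x,y)/L$. So \eqref{eq:real} gives the required embedding.

If $\delta(X)=+\infty$ and $\kappa(X)\le1$, this applies with $L=1$ and completes (i). If $L>\max\{1,\kappa(X),\gamma(X)\}$, choose $L'$ with $\gamma(X)<L'<L$. Then $\varphi_0(t)\ge(1-L'/L)t$ for large $t$, which completes (ii). For (iii), apply Theorem~\ref{thm:real} with $L=1$, with the constant function $r=D+\varepsilon/2$, and with any admissible $\varphi$ satisfying $\varphi(D+\varepsilon/2)\le\varepsilon/2$.
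\end{proof}

\begin{corollary}
Let $X\ne\{0\}$ be a closed cone with apex $0$ in Euclidean $\RR^n$, and let $\vartheta$ be the largest angle between two of its vectors. Then $c_\M(X)=\max\{1,2\sin(\vartheta/2)\}$. If $\vartheta<\pi/3$, then $X$ embeds isometrically into $\M$.
\end{corollary}

\begin{proof}
Here $\kappa(X)=0$ and $\gamma(X)=\max\{1,2\sin(\vartheta/2)\}$. If $c:=\cos\vartheta-\frac12>0$ and $|x|\ge|y|$, then $d(x,y)^2\le|x|^2-2c|x||y|\le(|x|-c|y|)^2$. Hence $\delta(X)=+\infty$.
\end{proof}

\section{Sharpness}

Let $s>0$. We call a set \emph{$s$-small} if all distances in it are less than $s$. We call it \emph{$s$-connected} if any two of its points are joined, inside the set, by a finite chain with steps shorter than $s$. The maximal $s$-connected subsets of a space are its \emph{$s$-components}.

\begin{lemma}\label{lem:tour}
Let $Z$ be $s$-connected and the union of at most $N$ nonempty $s$-small sets $Z_i$.
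\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There is a set $Q\subseteq Z$ with $|Q|\le2N$ such that every subset of $Z$ containing $Q$ is $s$-connected.
\item For each $z_0\in Z$, there are sets $A_0=\{z_0\},A_1,\dots,A_{6N}$ covering $Z$, each a singleton or one of the $Z_i$, such that every $A_j\cup A_{j+1}$ is $s$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two indices $i,i'$ if there are $z\in Z_i$ and $z'\in Z_{i'}$ with $d(z,z')<s$. This graph is connected. Choose a spanning tree and one such pair $z,z'$ for each of its edges. These points form $Q$. For (b), start with $\{z_0\}$ and a set $Z_i$ containing $z_0$, and walk around the tree, using each edge twice. On passing from $i$ to $i'$, append $\{z\},\{z'\},Z_{i'}$. Repeat the last set as often as needed.
\end{proof}

The next obstruction comes from the fact that far from a base point of $\M$, only two integers matter: the number of components of a space and the number of long ones.

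\begin{proposition}\label{prop:octant}
Let $\|\cdot\|$ be the $\ell^1$-norm or the maximum norm on $\RR^3$. There is no map $\Phi:[0,\infty)^3\to\M$ such that $2\dGH(\Phi(x),\Phi(y))\le\|x-y\|$ for all $x,y$, and
\[
 2\dGH(\Phi(x),\Phi(y))\ge\tfrac12(\|x\|+\|y\|)\quad\text{whenever $x,y$ have disjoint supports.}
\]
\end{proposition}

\begin{proof}
Suppose that $\Phi$ exists. Put $C_0:=\diam\Phi(0)$ and $C:=3C_0+3$, so that $\diam\Phi(x)\le\|x\|+C_0$. Let $\Sigma$ be the set of $x\in[0,\infty)^3$ with $\|x\|=1$ and $x_1x_2x_3=0$. By compactness, there is an $N$ such that each $\Phi((C+2)x)$, $x\in\Sigma$, is a union of $N$ nonempty sets of diameter at most $1$. Put $C_1:=6NC$, fix $k>C+N(C_1+C+2)$, and write $Z_x:=\Phi(kx)$. There is a correspondence of distortion less than $k-C-1$ between $\Phi((C+2)x)$ and $Z_x$. Hence each $Z_x$ is a union of $N$ nonempty $(k-C)$-small sets.

Let $m(x)$ be the number of $C$-components of $Z_x$, and let $u(x)$ be the number of those with diameter greater than $C_1$.

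\smallskip
\emph{Step 1. If $x,y\in\Sigma$ have disjoint supports, then no correspondence between $Z_y$ and $Z_x$ takes all $C$-small sets to $(k-C)$-small sets.}

For such a correspondence, a distance in $Z_x$ would exceed the corresponding distance in $Z_y$ by at most $k+C_0-C$. Compose it with a correspondence of distortion less than $2C_0+3$ between $Z_x$ and $\Phi((k+2C_0+2)x)$. The excess is then at most $k$. In the other direction it is at most $\diam Z_y\le k+C_0$. So $2\dGH(\Phi((k+2C_0+2)x),Z_y)\le k+C_0$, whereas the hypothesis gives the lower bound $k+C_0+1$.

In particular, $m(y)<N$ for all $y\in\Sigma$. Otherwise we could relate each $C$-component of $Z_y$ to one of the $N$ small sets covering $Z_x$, using all of them.

\smallskip
\emph{Step 2. Let $x,x',y\in\Sigma$, where $\|x-x'\|<1/k$ and $x,y$ have disjoint supports. Then}
\begin{equation}\label{eq:order}
 m(y)<m(x)\quad\text{or}\quad u(y)<u(x').
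\end{equation}

Transfer the $C$-components of $Z_{x'}$ to $Z_x$ by a correspondence of distortion less than $1$. We get a cover of $Z_x$ by fewer than $N$ sets. They are $(C+1)$-connected, and all but at most $u(x')$ of them have diameter at most $C_1+1$. Therefore $Z_x$ has at most $m(x)$ $(C+1)$-components, and all but at most $u(x')$ of these have diameter at most $N(C_1+C+2)<k-C$. Call the exceptional ones \emph{large}.

If \eqref{eq:order} fails, we can assign to the $(C+1)$-components $Z$ of $Z_x$ distinct $C$-components $Z'$ of $Z_y$, with $\diam Z'>C_1$ whenever $Z$ is large. Relate the unassigned components of $Z_y$ to one point of $Z_x$. If $Z$ is not large, relate all of $Z'$ to all of $Z$. If $Z$ is large, take $A_0,\dots,A_{6N}\subseteq Z$ from Lemma~\ref{lem:tour}(b), with $s=k-C$. Choose $w_0\in Z'$ at distance greater than $6NC$ from some point of $Z'$, and relate $w\in Z'$ to all of $A_j$, where
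\[
 j=\min\{6N,\lfloor d(w_0,w)/C\rfloor\}.
\]
Points at distance less than $C$ receive equal or consecutive indices. Every index occurs because $Z'$ is $C$-connected. The resulting correspondence contradicts Step~1.

\smallskip
\emph{Step 3.} Let $e_1,e_2,e_3$ be the coordinate vectors. By \eqref{eq:order} with $x=x'$, no two of the pairs $(m(e_i),u(e_i))$ are comparable in the product order. After renumbering,
\[
 m(e_1)<m(e_2)<m(e_3),\qquad u(e_1)>u(e_2)>u(e_3).
\]
Again by \eqref{eq:order}, each point $w$ of the arc $\{w\in\Sigma\mid w_2=0\}$ satisfies $m(w)<m(e_2)$ or $u(w)<u(e_2)$. The first inequality holds at $e_1$ and the second at $e_3$. So the arc contains points $x,x'$ with $\|x-x'\|<1/k$, $m(x)<m(e_2)$ and $u(x')<u(e_2)$. This contradicts \eqref{eq:order} for $y=e_2$.
\end{proof}

We turn to the diameter bound. For compact spaces $Y,Z$ of diameter at most $1$, write $Y\approx Z$ if there is a closed correspondence between them whose fibers, in both directions, are $1$-small. Taking the closure of a correspondence preserves its distortion. The distortion of a closed correspondence is attained, and it equals $1$ exactly when a pair at distance $1$ is related to a single point. Hence
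\[
 Y\approx Z\quad\Longleftrightarrow\quad2\dGH(Y,Z)<1.
\]
Let $\mathcal C_N$ be the class of compact spaces of diameter at most $1$ that are unions of at most $N$ closed sets of diameter at most $1/2$. We call these sets \emph{cells}. Put $M:=N(8N+1)$.

\begin{lemma}\label{lem:flexible}
If $Z,Z'\in\mathcal C_N$ are $1$-connected and each has at least $M$ points, then $Z\approx Z'$.
\end{lemma}

\begin{proof}
Take $Q\subseteq Z$ from Lemma~\ref{lem:tour}(a), with $s=1$. Some cell contains distinct points $z_0,\dots,z_{6N}$ outside $Q$. Let $U$ be the closed $1/8$-neighborhood of this cell; it is $1$-small. By Tietze's theorem, there is a continuous $h:Z\to[0,6N]$ that vanishes on $Q$ and outside $U$ and satisfies $h(z_j)=j$. The closed set $Z_0:=h^{-1}(0)$ contains $Q$, so it is $1$-connected. Cover it by closed sets $A_0=\{z_0\},\dots,A_{6N}$ as in Lemma~\ref{lem:tour}(b). Put $U_j:=\{z\in U\mid|h(z)-j|\le1/2\}$, which contains $z_j$.

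Define $U',A'_j,U'_j$ in $Z'$ in the same way. Then
\[
 R:=\bigcup_{j=0}^{6N}\bigl((U_j\times A'_j)\cup(A_j\times U'_j)\bigr)
\]
is a closed correspondence. The fiber over a point of $Z_0$ lies in $A_0'\cup U'=U'$. The fiber over any other point of $Z$ lies in some $A'_j\cup A'_{j+1}$. So these fibers are $1$-small, and by symmetry so are those over $Z'$.
\end{proof}

\begin{proposition}\label{prop:types}
The class $\mathcal C_N$ can be divided into finitely many types so that, whenever $Y$ and $Y'$ have the same type and $Z\in\mathcal C_N$, we have $Y\approx Z$ if and only if $Y'\approx Z$.
\end{proposition}

\begin{proof}
The \emph{graph} of a finite space joins its pairs at distance $1$. If $F$ is finite, then whether $Y\approx F$ depends on $F$ only through the isomorphism class of its graph. The \emph{label} of $Y\in\mathcal C_N$ records the classes of the graphs of all $F$ with $|F|<M$ and $Y\approx F$. It also records whether $|Y|<M$, and in that case the class of the graph of $Y$. There are finitely many labels.

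Let $Y,Y',Z\in\mathcal C_N$ be $1$-connected, and let $Y,Y'$ have the same label. Then $Y\approx Z$ implies $Y'\approx Z$. This follows from the definition of labels if $|Z|<M$ or $|Y|<M$, and from Lemma~\ref{lem:flexible} otherwise.

The \emph{type} of $Y\in\mathcal C_N$ is the set of label sequences of all ordered partitions of $Y$ into at most $N^2$ nonempty closed $1$-connected sets. There are finitely many types. Suppose that $Y,Y'$ have the same type and that a closed correspondence $R$ witnesses $Y\approx Z$. Give $R$ the maximum metric of $Y\times Z$. Its $1$-components are closed. There are at most $N^2$ of them, since a product of two cells is $1$-small. Two elements of $R$ with a common coordinate lie in the same component. So the components project to partitions $(Y_i)$ of $Y$ and $(Z_i)$ of $Z$ into closed $1$-connected sets with $Y_i\approx Z_i$.

Choose a partition $(Y'_i)$ of $Y'$ with the same labels as $(Y_i)$. Then $Y'_i\approx Z_i$ for each $i$. The union of the witnessing correspondences shows that $Y'\approx Z$.
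\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
An isometric embedding of $[0,\infty)^3$ with the maximum norm, rescaled by $1/2$, would contradict Proposition~\ref{prop:octant}. So would a rescaled embedding of distortion $2$ for the $\ell^1$-norm. This proves (ii), and shows that $[0,\infty)^n$ does not embed isometrically for $n\ge3$.

If $\varphi$ is bounded, then $W_\varphi$ contains a translate of $[0,\infty)^n$ and does not embed. If $\varphi$ is unbounded, take the base point $0$. For $x,y\in W_\varphi$ with $|x|\ge|y|$, we have $d(x,y)\le|x|-\varphi(|y|)$. Hence $\delta(W_\varphi)=+\infty$. Since $\kappa(W_\varphi)=0$, Theorem~\ref{thm:main}(i) applies.

To embed the quadrant, let $a,b\ge0$, and define a pseudometric on $[0,2]\sqcup\{*\}$ by
\[
 \rho(s,t):=a\min\{1,|s-t|\},\qquad\rho(*,t):=\max\{b,\rho(0,t)\}.
\]
Let $Z_{a,b}$ be its metric quotient. Comparing the pseudometrics gives
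\[
 2\dGH(Z_{a,b},Z_{a',b'})\le\max\{|a-a'|,|b-b'|\}.
\]
The number $b$ is the infimum of all $s$ for which $Z_{a,b}$ is $s$-connected. The number $a$ is the infimum of all $s$ for which $Z_{a,b}$ is a union of two $s$-small sets, because $0,1,2$ are at mutual distance $a$. Under a correspondence, each of these infima changes by at most the distortion. So equality holds above, and $(a,b)\mapsto Z_{2a,2b}$ is an isometric embedding. This completes (i).

For (iii), rescale so that $2D=1$, and suppose that $\Phi$ is such an embedding. Its image is compact, so it lies in some $\mathcal C_N$. By Proposition~\ref{prop:types}, there are distinct points $x,x'$ of the circle whose images have the same type. Let $y$ be the antipode of $x$. Since $d(x',y)<D$, we have $\Phi(x')\approx\Phi(y)$. Hence $\Phi(x)\approx\Phi(y)$, which contradicts $d(x,y)=D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aharoni}
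I.~Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. \textbf{19} (1974), 284--291.

\bibitem{BIT}
S.~I.~Borzov, A.~O.~Ivanov and A.~A.~Tuzhilin, \emph{Geometry of the Gromov--Hausdorff distance on the class of all metric spaces}, Sb. Math. \textbf{213} (2022), 641--658.

\bibitem{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{Byakuno}
T.~Byakuno, \emph{An isometric embedding of the space of non-increasing sequences with non-negative terms into the Gromov--Hausdorff space}, arXiv:2610.34727 (2026).

\bibitem{FHL}
J.~Fiala, J.~Hubi\v cka and Y.~Long, \emph{An universality argument for graph homomorphisms}, Electron. Notes Discrete Math. \textbf{49} (2015), 643--649.

\bibitem{Fukano}
R.~Fukano, \emph{Every compact metric space is isometrically embeddable into the Gromov--Hausdorff space}, arXiv:2609.21469 (2026).

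\bibitem{FukanoBounded}
R.~Fukano, \emph{Bounded metric spaces embeddable into the Gromov--Hausdorff space}, arXiv:2611.39977 (2026).

\bibitem{IIT}
S.~Iliadis, A.~O.~Ivanov and A.~A.~Tuzhilin, \emph{Local structure of Gromov--Hausdorff space, and isometric embeddings of finite metric spaces into this space}, Topology Appl. \textbf{221} (2017), 393--398.

\bibitem{KL}
N.~J.~Kalton and G.~Lancien, \emph{Best constants for Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. \textbf{199} (2008), 249--272.

\bibitem{Kechris}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LLR}
N.~Linial, E.~London and Y.~Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica \textbf{15} (1995), 215--245.

\bibitem{LPS}
A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

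\end{thebibliography}

\end{document}
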